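\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\pen}{pen}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\1{\mathbf 1}\def\ii{\mathrm i}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bD{\mathbf D}\def\bE{\mathbf E}\def\bG{\mathbf G}
\def\bH{\mathbf H}\def\bI{\mathbf I}\def\bN{\mathbf N}\def\bR{\mathbf R}\def\bS{\mathbf S}
\def\bU{\mathbf U}\def\bV{\mathbf V}\def\bW{\mathbf W}\def\bX{\mathbf X}\def\bY{\mathbf Y}
\def\bZ{\mathbf Z}\def\cE{\mathcal E}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cC{\mathcal C}

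\title{Sharp Minimax Rates for the Schatten Norms\\ and the Singular Values of a Noisy Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk for estimating the Schatten norm $\|\bA\|_s$ of a $p\times q$ matrix of rank at most $r$ observed in Gaussian noise. Up to universal constants, for all $1\le r\le q\le p$ and all $s\ge1$, it equals
\[
(pq)^{1/4}\Big(1+\frac{|\sin(\pi s/2)|}{s^2}\,\frac{r^{1/s}}{\log(er)}\Big).
\]
No bound on the operator norm is assumed. The rate is attained without knowing $r$, and under any sub-Gaussian noise. This closes the logarithmic gap left by Th\'epaut and Verzelen and answers their questions on unbounded and low-rank signals. We also obtain the minimax rate for the vector of singular values in every $l_s$ norm. For the nuclear norm, when $r\to\infty$ and $r=o(q)$, we identify the exact constant: it is $\pi/4$ times Bernstein's constant.
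\end{abstract}

\section{Introduction}

Many data sets take the form of a large matrix in which a signal is corrupted by entrywise noise. The Schatten norms of the signal describe how its energy is spread across directions, and their ratios give the usual indices of effective rank. This paper determines how accurately they can be estimated.

We observe the $p\times q$ matrix
\begin{equation}\label{eq:model}
\bY=\bA+\bE,\qquad p\ge q,
\end{equation}
where $\bA$ is deterministic. The entries of $\bE$ are independent and centered, have unit variance, and satisfy $\E\exp(\bE_{ij}^2/\kappa^2)\le2$ for a known $\kappa$. We speak of Gaussian noise when they are standard normal. Let $\sigma(\bA)$ be the vector of singular values $\sigma_1(\bA)\ge\dots\ge\sigma_q(\bA)$, and let $\|\bA\|_s$ be its $l_s$ norm. Under Gaussian noise, define
\[
\cR_s(p,q,r)=\inf_{\widehat T}\ \sup_{\rank(\bA)\le r}\E\big|\widehat T-\|\bA\|_s\big| .
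\]
The case $r=q$ puts no restriction on $\bA$. Throughout, $\tau=(pq)^{1/4}$.

\subsection{Known bounds}

Th\'epaut and Verzelen \cite{TV} showed that the rate is $\tau$ when $s=\infty$ or $s$ is a fixed even integer. For any other fixed $s\ge1$, they proved
\[
\frac{q^{1/s}\tau}{\log^s(eq)}\ \lesssim_s\ \cR_s(p,q,q)\ \lesssim_s\ q^{1/s}\tau
\]
(Corollary 4.10 and Proposition 4.3 there). Under the additional assumption $\|\bA\|_\infty\le M\tau$, with $M$ known, they improved the upper bound to $Mq^{1/s}\tau/\log q$ (Proposition 4.8). Under the same assumption, they estimated $\sigma(\bA)$ in $l_1$ at the rate $Mq\tau/\log q$ (Theorem 5.2). For sub-Gaussian noise, these improved bounds lose a factor $\log\log q$.

To our knowledge these are the best available results. They do not determine the order of $\cR_s(p,q,q)$ for any non-even $s$, including $s=1$. The removal of the bound on $\|\bA\|_\infty$ and the effect of low rank are posed as open problems in \cite[Sections 7.2 and 7.3]{TV}.

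\subsection{Our Contribution}

Put $d_s=|\sin(\pi s/2)|$ and
\[
\Psi_s(r)=1+\frac{d_s}{s^2}\,\frac{r^{1/s}}{\log(er)},\qquad
\Phi_s(r)=\frac{s\,r^{1/s}}{s+\log r},\qquad \Psi_\infty=\Phi_\infty=1 .
\]
Our main result (Theorems \ref{thm:upper} and \ref{thm:lower}) is that
\begin{equation}\label{eq:main}
c\,\tau\,\Psi_s(r)\ \le\ \cR_s(p,q,r)\ \le\ C\,\tau\,\Psi_s(r)
\qquad(1\le r\le q\le p,\ \ 1\le s\le\infty),
\end{equation}
where $c$ and $C$ are universal. For a fixed non-even $s$, the rate over all matrices is thus $q^{1/s}\tau/\log(eq)$, and a rank constraint replaces $q$ by $r$, including inside the logarithm. Since the constants do not depend on $s$, the formula also describes the transition near even integers. The upper bound holds in the general model \eqref{eq:model}, for an estimator that does not use $r$.

We next show that the minimax rate for $\sigma(\bA)$ in $l_s$ is $\tau\Phi_s(r)$, and that a single estimator attains it for all $s$ and $r$ (Theorem \ref{thm:spectrum}). Finally, we find the exact asymptotics of $\cR_1(p,q,r)$ when $r\to\infty$ and $r=o(q)$ (Theorem \ref{thm:constant}).

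The estimators of \cite{TV} rely on even moments of the singular values, and these are dominated by the largest ones. We use the logarithm of a characteristic polynomial instead. After imaginary noise is added to $\bY$, this function is estimated with bounded error away from the spectrum of the signal, however large that spectrum is.

\subsection{Related Literature}

\paragraph{Non-smooth functionals.} The use of polynomial approximation for upper bounds and of moment matching for lower bounds goes back to Lepski, Nemirovski and Spokoiny \cite{LNS}. Cai and Low \cite{CL} obtained a sharp constant for the $l_1$ norm of a bounded vector. Non-even $L_r$ norms are treated in \cite{HJM}, and sparse vectors in \cite{CCT}. As in \cite{HJM}, our lower bound for $s>1$ needs priors whose $s$-th moments are themselves small. The reduction of the matrix problem to rank one, and our pilot estimator, come from \cite{TV}.

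\paragraph{Spectrum estimation and free deconvolution.} For covariance matrices, see \cite{KV} on the spectrum and \cite{Kol} on smooth trace functionals. Analytic methods of free deconvolution are developed in \cite{ATV,Tar,Mai}. Smoothing by a band-limited kernel is standard in Wasserstein deconvolution \cite{DM}. The noiseless problem of sketching Schatten norms also separates even from non-even exponents; see \cite{Yang} for recent bounds.

\paragraph{Characteristic polynomials.} Removing bias by adding imaginary noise is an idea of Stefanski \cite{Ste}. Averaged characteristic polynomials are the subject of finite free probability \cite{MSS}. Row-by-row martingale decompositions are classical in random matrix theory \cite{BS}. The second moment computation in Lemma \ref{lem:second} is in the spirit of \cite{BCG}.

\subsection{Notation}

Constants $c,C,C_0,\dots$, and those hidden in $\lesssim$ and $\asymp$, depend only on $\kappa$. They are universal under Gaussian noise. For vectors, $|\cdot|_s$ is the $l_s$ norm and $|\cdot|=|\cdot|_2$. For a function $Q$ on $(0,q]$, $\|Q\|_s$ is its $L^s$ norm. Transposition never includes complex conjugation, and $\sinc t=\sin t/t$.

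Section \ref{sec:est} defines the estimator. Section \ref{sec:norms} treats Schatten norms and Section \ref{sec:sv} singular values. Computation and remaining questions are discussed in Section \ref{sec:disc}. Proofs are in Section \ref{sec:proofs}, and the classical results (T1)--(T5) that they use are stated in the appendix.

\section{A minimum distance estimator}\label{sec:est}

\subsection{Adding imaginary noise}

Let $\bZ$ be a $p\times q$ standard Gaussian matrix independent of $\bY$. Set $\bX=(\bY+\ii\bZ)/\tau$ and
\[
x_j=\frac{\sigma_j(\bA)}{\tau},\quad
\tilde x_j=\frac{(\sigma_j^2(\bY)-p)_+^{1/2}}{\tau},\quad
P_x(z)=\prod_{j=1}^q(z^2-x_j^2),\quad P_{\bX}(z)=\det(z^2-\bX^T\bX).
\]
The entries of $\bE+\ii\bZ$ have mean zero, and so do their squares. This makes $P_{\bX}$ a good estimate of $P_x$.

\begin{prp}\label{prp:key}
There is a constant $\Lambda\ge1$, depending only on $\kappa$, with the following property. For every $\bA$, we have $\E|\tilde x-x|_\infty^2\lesssim1$, and there is an event $\cE$ with $\P(\cE^c)\lesssim e^{-q}$ on which
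\begin{itemize}
\item $|\tilde x-x|_\infty\le\Lambda-1$;
\item $P_{\bX}/P_x$ has a holomorphic logarithm $L$, vanishing at infinity, on the set
\[\Omega=\{z:\dist(z,\{0,\pm x_1,\dots,\pm x_q\})>30\Lambda\}.\]
\end{itemize}
Moreover, for $z\in\Omega$,
\[
\big(\E|L(z)|^4\1_{\cE}\big)^{1/2}\lesssim\omega(z):=\frac1{|z|^2}+\frac1q\sum_{j=1}^q\frac1{\min_\pm|z\pm x_j|^2}.
\]
\end{prp}

\subsection{The estimator}

Let $\Gamma$ be the boundary of the union of the closed axis-parallel squares of half-side $32\Lambda$ centered at $0,\pm\tilde x_1,\dots,\pm\tilde x_q$. Write $\|g\|_\Gamma^2=\int_\Gamma|g|^2|dz|$.

We represent a candidate spectrum by a function. For $1\le\ell\le q$, let $\cQ_\ell$ be the set of non-increasing $Q:(0,q]\to[0,\infty)$ such that
\[
|Q(v)-\tilde x_{\lceil v\rceil}|\le\Lambda\ \text{ for all }v,\qquad Q=0\ \text{ on }(\ell,q].
\]
The truth corresponds to $Q_x(v)=x_{\lceil v\rceil}$. Define
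\[
L_Q(z)=-\int_z^{z\pm\ii\infty}\Big[\frac{P_{\bX}'(w)}{P_{\bX}(w)}-\int_0^q\frac{2w\,dv}{w^2-Q(v)^2}\Big]dw,
\qquad \delta(Q)=\|L_Q\|_\Gamma ,
\]
where the path is vertical and $\pm$ is the sign of $\Im z$. We put $\delta(Q)=\infty$ if this is undefined. Given a penalty function $\pen$, let $(\hat\ell,\widehat Q)$ minimize
\begin{equation}\label{eq:crit}
\delta(Q)^4+\pen(\ell)\qquad\text{over }1\le\ell\le q,\ Q\in\cQ_\ell ,
\end{equation}
up to an additive error of one. Note that $\cQ_q$ is never empty. The resulting estimators depend on $\bZ$. Averaging them over $\bZ$ removes this dependence and does not increase the risk.

\section{Estimation of Schatten norms}\label{sec:norms}

\subsection{Upper bound}

\begin{thm}\label{thm:upper}
Let $1\le s\le\infty$, take $\pen=\Psi_s$ in \eqref{eq:crit}, and set $\widehat T_s=\tau\|\widehat Q\|_s$. In model \eqref{eq:model}, for every $1\le r\le q$ and every $\bA$ of rank at most $r$,
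\[
\E\big|\widehat T_s-\|\bA\|_s\big|\lesssim\tau\,\Psi_s(r).
\]
\end{thm}

\subsection{Minimax lower bound}

\begin{thm}\label{thm:lower}
For all $1\le r\le q\le p$ and $1\le s\le\infty$, we have $\cR_s(p,q,r)\gtrsim\tau\Psi_s(r)$. This remains true if the supremum is restricted to $\|\bA\|_\infty\le\tau/2$.
\end{thm}

Together these theorems give \eqref{eq:main}. They also show that knowing $\|\bA\|_\infty\le\tau/2$ does not improve the rate.

\subsection{Exact constant for the nuclear norm}

Bernstein's constant is $\beta_*=\lim_{N\to\infty}NE_N=0.2801\ldots$, where $E_N$ is the error of the best uniform approximation of $|t|$ on $[-1,1]$ by polynomials of degree at most $N$.

\begin{thm}\label{thm:constant}
Along any sequence $(p,q,r)$ with $p\ge q$, $r\to\infty$ and $r/q\to0$,
\[
\cR_1(p,q,r)=\Big(\frac{\pi\beta_*}{4}+o(1)\Big)\frac{r\,(pq)^{1/4}}{\log r}.
\]
\end{thm}

The factor $\pi/4$ is geometric. In this regime the data determine $P_x(z)$ up to bounded factors for non-real $z$ outside the unit disk. The harmonic measure of the semicircle in the upper half-disk has normal derivative $4/\pi$ at the origin.

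\section{Estimating the whole sequence of singular values}\label{sec:sv}

\begin{thm}\label{thm:spectrum}
Take $\pen(\ell)=\ell$ in \eqref{eq:crit}, and set $\hat\sigma_j=\tau\int_{j-1}^j\widehat Q$. In model \eqref{eq:model}, for all $1\le s\le\infty$, all $1\le r\le q$ and every $\bA$ of rank at most $r$,
\[
\E|\hat\sigma-\sigma(\bA)|_s\lesssim\tau\,\Phi_s(r).
\]
Conversely, under Gaussian noise, $\inf_{\tilde\sigma}\sup_{\rank(\bA)\le r}\E|\tilde\sigma-\sigma(\bA)|_s\gtrsim\tau\,\Phi_s(r)$.
\end{thm}

For $s=1$ and $r=q$, this is the rate of \cite[Theorem 5.2]{TV}, now valid for every matrix and without a $\log\log q$ loss under sub-Gaussian noise. By the triangle inequality, $|\hat\sigma|_s$ is rate optimal for each fixed non-even $s$, and $\sum_jf(\hat\sigma_j)$ estimates $\sum_j f(\sigma_j(\bA))$ with risk $O(r\tau/\log(er))$ for every $1$-Lipschitz $f$.

\section{Discussion}\label{sec:disc}

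\subsection{Computation}

The function $L_Q$ is affine in the counting function $t\mapsto\mathrm{Leb}\{Q>t\}$, and $\cQ_\ell$ is described by linear inequalities on that function. We may restrict the values of $Q$ to multiples of $1/q$. Indeed, on $\cE$, rounding $Q_x$ down keeps it in $\cQ_r$ and changes $\delta(Q_x)$ by $O(1)$, so the upper bounds in Theorems \ref{thm:upper} and \ref{thm:spectrum} are unaffected. Only $O(q^2)$ values are then admissible, and \eqref{eq:crit} reduces to $q$ convex quadratic programs in $O(q^2)$ variables.

\subsection{Remaining questions}

We do not obtain the exact constant when $r$ is proportional to $q$, or when $s\ne1$. In those cases our results give the risk up to universal factors. Our lower bounds concern Gaussian noise, and a particular non-Gaussian noise law may allow faster rates.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prp:key}}

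Write $\bA/\tau=\bU\bD$, where $\bU^T\bU=\bI_q$ and $\bD$ is symmetric with eigenvalues $x_j$. Let $u_l$ and $h_l$ be the $l$-th rows of $\bU$ and of $(\bE+\ii\bZ)/\tau$, viewed as columns, and let $a_l=\bD u_l$. Then
\begin{equation}\label{eq:null}
\E h_l=0,\qquad \E h_lh_l^T=0,\qquad |u_l|\le1,\qquad\textstyle\sum_lu_lu_l^T=\bI_q .
\end{equation}
For $0\le l\le p$, put
\[
\bB_l=\sum_{m\le l}u_mh_m^T,\qquad \bW_l=\sum_{m\le l}h_mh_m^T,\qquad \bV_l=\bD\bB_l+\bB_l^T\bD+\bW_l .
\]
Thus $\bV_0=0$ and $\bD^2+\bV_p=\bX^T\bX$.

\medskip\noindent{\bf Step 1: the event.} Fix real unit vectors $v,w$. Then $v^T\bB_lw$ is a partial sum of independent centered sub-Gaussian variables, whose squared norms add up to $O(\tau^{-2})$. Likewise, $v^T\bW_lw$ is a partial sum of $p$ independent centered variables with sub-exponential norm $O(\tau^{-2})$. We have $\tau^2\ge q$ and $\tau^4/p=q$. Hence (T1), applied to real and imaginary parts, shows that for $t\ge C$,
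\[
\P\big(\max_l\|\bB_l\|_\infty>t\big)+\P\big(\max_l\|\bW_l\|_\infty>t^2\big)\lesssim e^{-cqt^2}.
\]
The same tail bound holds for $\|\bU^T\bE\|_\infty/\tau$ and for $\|\bE^T\bE-p\bI\|_\infty^{1/2}/\tau$. With $\bA'=\bA+\bU\bU^T\bE$,
\[
\bY^T\bY-p\bI=\bA'^T\bA'+(\bE^T\bE-p\bI)-\bE^T\bU\bU^T\bE .
\]
Weyl's inequalities give $\tau|\tilde x-x|_\infty\le2\|\bU^T\bE\|_\infty+\|\bE^T\bE-p\bI\|_\infty^{1/2}$, so $\E|\tilde x-x|_\infty^2\lesssim1$.

Let $\cE_l$ be the event that $\|\bB_m\|_\infty\le\Lambda$ and $\|\bW_m\|_\infty\le\Lambda^2$ for all $m\le l$. Let $\cE=\cE_p\cap\{|\tilde x-x|_\infty\le\Lambda-1\}$. For $\Lambda$ large, $\P(\cE^c)\lesssim e^{-q}$.

\medskip\noindent{\bf Step 2: resolvents.} Fix $z\in\Omega$, and put $\rho=30\Lambda$ and $\rho_j=\min_\pm|z\pm x_j|\ge\rho$. Since $\max_\pm|z\pm x_j|\ge|z|\vee x_j$,
\begin{equation}\label{eq:scalar}
|z^2-x_j^2|\ge\rho_j(|z|\vee x_j),\qquad \frac{x_j^2}{|z^2-x_j^2|}\le1+\frac{|z|}{\rho_j}\le\frac{2|z|}\rho .
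\end{equation}
Let $\bS=|z^2-\bD^2|^{-1/2}$. Then $\|\bS\|_\infty^2\le1/(\rho|z|)$ and $\|\bD\bS\|_\infty^2\le2|z|/\rho$. On $\cE_l$, it follows that $\|\bS\bV_l\bS\|_\infty\le2\sqrt2\Lambda/\rho+\Lambda^2/\rho^2\le1/2$.

The matrix $\bS(z^2-\bD^2)\bS$ is unitary. So on $\cE_l$ the resolvent $\bR_l=(z^2-\bD^2-\bV_l)^{-1}$ exists, and $\|\bS^{-1}\bR_l\bS^{-1}\|_\infty\le2$. Therefore
\begin{equation}\label{eq:res}
\|\bR_l\|_\infty\le\frac2{\rho|z|},\qquad\|\bR_l\bD\|_\infty\le\frac3\rho,\qquad\|\bD\bR_l\bD\|_\infty\le\frac{4|z|}\rho .
\end{equation}
The identity $\bR_l=\bR_0+\bR_l\bV_l\bR_0$ then gives $|\bR_lw|\le2|\bR_0w|+|\bD\bR_0w|/|z|$ for every vector $w$. By \eqref{eq:scalar}, the three quantities $|z|\|\bR_0\|_2$, $\|\bD\bR_0\|_2$ and $\|\bD^2\bR_0\|_2/(2|z|)$ are at most $\sqrt{q\omega}$, where $\omega=\omega(z)$. Consequently, on $\cE_{l-1}$,
\begin{equation}\label{eq:hs}
\|\bR_{l-1}\|_2\le\frac{3\sqrt{q\omega}}{|z|},\qquad
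|\bR_{l-1}a_l|\le b_l:=2|\bD\bR_0u_l|+\frac{|\bD^2\bR_0u_l|}{|z|}.
\end{equation}
The numbers $b_l$ are deterministic. They satisfy $b_l\le1$ and, by \eqref{eq:null}, $\sum_lb_l^2\le16q\omega$.

\medskip\noindent{\bf Step 3: a martingale.} On $\cE_{l-1}$, set $\alpha_l=a_l^T\bR_{l-1}a_l$, $\beta_l=h_l^T\bR_{l-1}a_l$ and $\gamma_l=h_l^T\bR_{l-1}h_l$. We have $\bV_l-\bV_{l-1}=a_lh_l^T+h_la_l^T+h_lh_l^T$, and $\bR_{l-1}$ is symmetric. Evaluating a $2\times2$ determinant gives
\[
\frac{\det(z^2-\bD^2-\bV_l)}{\det(z^2-\bD^2-\bV_{l-1})}=1-\Delta_l,\qquad \Delta_l=2\beta_l-\beta_l^2+(1+\alpha_l)\gamma_l .
\]
Put $\Delta_l=0$ outside $\cE_{l-1}$. By \eqref{eq:null}, the $\Delta_l$ are martingale differences. By \eqref{eq:res}, $|1+\alpha_l|\le5|z|/\rho$. So (T2) and \eqref{eq:hs}, applied conditionally on the previous rows, yield
\[
\sum_l\|\Delta_l\|_{L^8}^2\lesssim\sum_l\Big(\frac{b_l^2}{\tau^2}+\frac{q\omega}{\tau^4}\Big)\lesssim\omega .
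\]
On $\cE$ we have $|h_l|^2=\|\bW_l-\bW_{l-1}\|_\infty\le2\Lambda^2$. Then \eqref{eq:res} gives $|\beta_l|\le\sqrt2/10$ and $|(1+\alpha_l)\gamma_l|\le1/45$, so that $|\Delta_l|\le1/2$. Hence $L=\sum_l\log(1-\Delta_l)$, with principal logarithms, is the required function, and $|L+\sum_l\Delta_l|\le\sum_l|\Delta_l|^2$. Burkholder's inequality gives $\|L\1_\cE\|_{L^4}\lesssim\sqrt\omega+\omega\lesssim\sqrt\omega$. \qed

\subsection{Proofs of the upper bounds}

The contour $\Gamma$ bounds a disjoint union of rectangles of height $64\Lambda$ and width at least $64\Lambda$. Its length inside any vertical strip of unit width is therefore $O(1)$. If $\cQ_r$ is not empty, then $\tilde x_j\le\Lambda$ for $j>r$, and the total length of $\Gamma$ is $O(r)$.

Let $Q,Q'\in\cQ_q$. Then $\|Q-Q'\|_\infty\le2\Lambda$, and
\[
L_Q(z)-L_{Q'}(z)=\int_0^q\log\frac{z^2-Q'(v)^2}{z^2-Q(v)^2}\,dv .
\]
Here the logarithm is holomorphic outside the segments with endpoints $\pm Q(v)$ and $\pm Q'(v)$ of equal sign, which lie inside the rectangles. For an even entire function $f$, integration by parts and the residue theorem give
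\begin{equation}\label{eq:cauchy}
\Big|\int_0^q[f(Q)-f(Q')]\Big|=\frac1{4\pi}\Big|\oint_\Gamma f'\,(L_Q-L_{Q'})\,dz\Big|\le[\delta(Q)+\delta(Q')]\,\|f'\|_\Gamma .
\end{equation}
The next two subsections deduce the following deterministic statement from \eqref{eq:cauchy}.

\begin{prp}\label{prp:stab}
Let $Q,Q'\in\cQ_r$, $\xi=\delta(Q)+\delta(Q')$ and $1\le s\le\infty$.
\begin{itemize}
\item[(a)] If a real number $n\ge r$ satisfies $\xi\le2n^{1/4}$, then $\|Q-Q'\|_s\lesssim\Phi_s(n)$.
\item[(b)] $\big|\|Q\|_s-\|Q'\|_s\big|\lesssim\Psi_s(r)+\xi^4$.
\end{itemize}
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:upper} and of the upper bound in Theorem \ref{thm:spectrum}]
Both losses are at most $\tau q(\Lambda+|\tilde x-x|_\infty)$. By the Cauchy--Schwarz inequality, $\cE^c$ contributes $O(\tau qe^{-q/2})=O(\tau)$ to the risk. This is negligible, because $\Psi_s,\Phi_s\ge1$.

On $\cE$, we have $Q_x\in\cQ_r$ and $L_{Q_x}=L$ on $\Gamma$. The unit disks centered on $\Gamma$ lie in the deterministic set $\Omega'=\Omega\cap\{|\Im z|\le33\Lambda\}$. By the sub-mean value property, $\xi_0=\delta(Q_x)\1_\cE$ satisfies $\xi_0^2\lesssim\1_\cE\iint_{\Omega'}|L|^2$. Minkowski's inequality and Proposition \ref{prp:key} give
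\begin{equation}\label{eq:xi}
(\E\xi_0^4)^{1/2}\lesssim\iint_{\Omega'}\omega\lesssim1 .
\end{equation}
On $\cE$, both $\widehat Q$ and $Q_x$ belong to $\cQ_{\hat\ell\vee r}$, and
\[
\delta(\widehat Q)^4+\pen(\hat\ell)\le\xi_0^4+\pen(r)+1 .
\]
For $\pen=\Psi_s$, part (b) gives $|\|\widehat Q\|_s-|x|_s|\lesssim\Psi_s(r)+\xi_0^4$. For $\pen(\ell)=\ell$, apply part (a) with $n=r+\xi_0^4+1$. By Jensen's inequality,
\[
|\hat\sigma-\sigma(\bA)|_s/\tau\le\|\widehat Q-Q_x\|_s\lesssim\Phi_s(n)\le(n/r)\,\Phi_s(r).
\]
In both cases we conclude with \eqref{eq:xi}.
\end{proof}

\subsection{Proof of Proposition \ref{prp:stab}(a)}

If $s\ge\log n$, use $\|Q-Q'\|_s\le2\Lambda n^{1/s}$. Otherwise let $T=\log n/(256\Lambda)$ and $m=\lceil s\rceil+1$. Let $K$ be the probability density proportional to $\sinc^{2m}(Tt/(2m))$, which has exponential type $T$. Since $\int|t|^s\sinc^{2m}t\,dt\le4$ and $\int\sinc^{2m}t\,dt\gtrsim m^{-1/2}$, a variable $\eta$ with density $K$ satisfies $\|\eta\|_{L^s}\lesssim s/T$.

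Let $V$ be uniform on $(0,r]$ and let $\varepsilon$ be an independent uniform sign. Denote by $\mu$ and $\mu'$ the laws of $\varepsilon Q(V)$ and $\varepsilon Q'(V)$. If $g$ is even and $1$-Lipschitz, then $f=K*g$ is even and entire. By (T3), $|f'|\le e^{32\Lambda T}=n^{1/8}$ on $\Gamma$. As the measures are symmetric, \eqref{eq:cauchy} bounds their smoothed Wasserstein distance:
\begin{equation}\label{eq:W1}
r\,W_1(K*\mu,K*\mu')\lesssim\xi\,n^{1/8}\sqrt r\lesssim n^{7/8}.
\end{equation}
By gluing, there are variables $X\sim\mu$, $X'\sim\mu'$ and $\eta,\eta'\sim K$ for which $\E|X+\eta-X'-\eta'|$ equals this distance.

Let $\chi(t)=|t|^s$ on $[-2\Lambda,2\Lambda]$, extended by its tangents. The function $\chi$ is convex, is at most $|t|^s$, and has Lipschitz constant $s(2\Lambda)^{s-1}$. The monotone coupling $(\varepsilon Q(V),\varepsilon Q'(V))$ is optimal for convex costs. Hence
\[
\|Q-Q'\|_s^s\le r\,\E\chi(X-X')\le r\,\E|\eta-\eta'|^s+Cs(2\Lambda)^{s-1}n^{7/8}.
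\]
Taking $s$-th roots, $\|Q-Q'\|_s\lesssim n^{1/s}(s/\log n+n^{-1/(8s)})\lesssim sn^{1/s}/\log n\lesssim\Phi_s(n)$. \qed

\subsection{Proof of Proposition \ref{prp:stab}(b)}

We need an approximation of $t^s$ with small relative error. The construction is a variant of Bernstein's integral formula for interpolation of $|t|^s$ on the real line. It contains a reversed Chebyshev polynomial, which is what yields the factor $s^{-2}$ in $\Psi_s$.

\begin{lem}\label{lem:approx}
There is a constant $C_0$ such that the following holds. Let $T\ge s\ge1$ and $u>0$. Put $\vartheta=1/(suT)$ and $\beta=C_0d_s\min(\vartheta,\sqrt\vartheta)$. Then some even entire function $f$ satisfies
\begin{align}
e^{-\beta}t^s-\beta(2u)^s\le f(t)&\le e^{\beta}t^s+\beta(2u)^s&&(t\ge0),\label{eq:real}\\
|f'(z)|&\le s|z|^{s-1}+e^{C_0T-|\Re z|}&&(|\Im z|\le32\Lambda).\label{eq:cplx}
\end{align}
\end{lem}

\begin{proof}
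For even $s$, take $f(z)=z^s$. Otherwise write $s=2k-\epsilon$, with $k$ an integer and $0<\epsilon<2$. With $c_s=2d_s/\pi$, we have $c_s\int_0^\infty y^{1-\epsilon}(z^2+y^2)^{-1}dy=z^{-\epsilon}$ for $\Re z>0$. Define
\[
\Pi(z)=\frac12\sum_\pm\big(\sqrt{z^2-u^2}\pm\ii u\big)^{2k},\qquad h(z)=\Pi(z)\cos(Tz)e^{-Tz^2},\qquad W(y)=\frac{(\ii y)^{2k}}{h(\ii y)},
\]
\[
f(z)=c_s\int_0^\infty\frac{z^{2k}-h(z)W(y)}{z^2+y^2}\,y^{1-\epsilon}dy .
\]
Here $\Pi$ is an even polynomial with $|\Pi(z)|\le(|z|+2u)^{2k}$. On the real line, $|h(t)|\le t^{2k}$ for $t\ge u$, and $|h(t)|\le(2u)^{2k}$ for $0\le t\le u$. Also, $1/W(y)=\cosh(2k\,\mathrm{arsinh}(u/y))\cosh(Ty)e^{Ty^2}$, so that
\begin{equation}\label{eq:W}
\frac1{W(y)}-1\ge\frac12\Big(\frac{s^2u^2}{y^2}+T^2y^2\Big),\qquad
W(y)\le2\Big(\frac y{u+\sqrt{u^2+y^2}}\Big)^{2k}\frac{e^{-Ty^2}}{\cosh(Ty)} .
\end{equation}

\emph{Complex bounds.} The second inequality gives $|\Pi(z)|W(y)\le2(|z|+y)^{2k}e^{-Ty^2}$. Since $2k\le3T$, on each horizontal strip we get $|h(z)|W(y)\le e^{CT-|\Re z|-y}$, where $C$ depends on the strip.

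The integrand defining $f$ is entire in $z$, because its numerator vanishes at $\pm\ii y$. For $|z|\le b$ with $b\ge1$, the fraction is at most $e^{CT}/(1+y^2)$, with $C=C(b)$. This is immediate when $y\ge2b$, and follows from the maximum principle on $|z|=3b$ when $y<2b$. So $f$ is entire, and $|f(z)|\le e^{CT}$ for $|z|\le b$. For $\Re z>0$,
\begin{equation}\label{eq:err}
f(z)-z^s=-c_s\,h(z)\int_0^\infty\frac{y^{1-\epsilon}W(y)}{z^2+y^2}\,dy .
\end{equation}
If $\Re z\ge1$, then $|z^2+y^2|\ge1$. Moreover $c_s\int_0^\infty y^{1-\epsilon}e^{-y}dy\lesssim1$. Thus $|f(z)-z^s|\le e^{CT-\Re z}$ on this part of the strip. Cauchy's estimates give \eqref{eq:cplx}.

\emph{Real bounds.} Put $\bar\vartheta=\min(\vartheta,\sqrt\vartheta)$. Substitute $y=w\sqrt{su/T}$ in the first inequality of \eqref{eq:W}, and use $\log(1+a)\le\min(a,\sqrt a)$. This gives
\[
I:=\int_0^\infty\log\frac1{1-W(y)}\,\frac{dy}y\le\int_0^\infty\log\Big(1+\frac{2\vartheta}{w^2+w^{-2}}\Big)\frac{dw}w\lesssim\bar\vartheta .
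\]
Let $t\ge u$. The probability measure $\pi_t(dy)=c_st^\epsilon y^{1-\epsilon}(t^2+y^2)^{-1}dy$ is bounded by $c_s\,dy/y$. By \eqref{eq:err} and Jensen's inequality,
\[
|f(t)-t^s|\le t^s\int W\,d\pi_t\le t^s\big(1-e^{-c_sI}\big).
\]
Hence $e^{-c_sI}t^s\le f(t)\le e^{c_sI}t^s$.

Now let $0\le t\le u$. Then $|f(t)-t^s|\le c_s(2u)^{2k}\int_0^\infty y^{-1-\epsilon}W(y)\,dy$. The part $y\ge u$ of this integral is at most $u^{-\epsilon}I$. By \eqref{eq:W}, the part $y\le u$ is at most
\[
2(2u)^{-2k}\int_0^u\frac{y^{s-1}dy}{\cosh(Ty)}\le2(2u)^{-2k}u^s\min\Big(1,\frac\pi{2uT}\Big)\le4s\bar\vartheta\,(2u)^{-2k}u^s .
\]
Therefore $|f(t)-t^s|\lesssim d_s\bar\vartheta(2u)^s$, and \eqref{eq:real} follows.
\end{proof}

We now prove part (b), the case $s=\infty$ being trivial. Let $R=\|Q\|_s\ge R'=\|Q'\|_s$, and put $\varrho=r^{1/s}$ and $B=R\wedge\varrho$. Since $R-R'\le R\wedge2\Lambda\varrho$, we may assume that $\log B\ge4C_0\vee2$. Apply Lemma \ref{lem:approx} with
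\[
T=\frac{s\log B}{4C_0},\qquad u=\frac R{12\varrho},\qquad\text{so that}\qquad\vartheta=\frac{12\varrho}{sRT}.
\]

\medskip\noindent{\bf Step 1: approximation error.} We claim that $\beta R/s\lesssim\Psi_s(r)$. Note that $\log(er)\le2s\log\varrho$. If $R\ge\varrho^{1/4}$, then $T\gtrsim\log(er)$, and $\beta R/s\lesssim d_s\varrho/(s^2T)\lesssim\Psi_s(r)$. If $R<\varrho^{1/4}$, we use $\beta\lesssim d_s\sqrt\vartheta$ and $T\ge s$ to get
\[
\frac{\beta R}s\lesssim\frac{d_s\varrho^{5/8}}{s^2}\lesssim\Big(\frac{d_s\varrho}{s^3\log\varrho}\Big)^{2/3}\lesssim\Psi_s(r).
\]
This proves the claim. If $3\beta>s$, then $R\le3\beta R/s$ and we are done. So assume that $3\beta\le s$, and put $R_*=Re^{-3\beta/s}$. Then $R_*\ge R/e\ge\sqrt B$ and $R-R_*\lesssim\Psi_s(r)$.

Both $Q$ and $Q'$ vanish on $(r,q]$. Hence \eqref{eq:real} and \eqref{eq:cauchy} give
\[
R'^s\ge e^{-2\beta}R^s-2r\beta(2u)^s-\xi\|f'\|_\Gamma .
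\]
We have $2r(2u)^s\le e^{-s}R^s\le e^{-3\beta}R^s$ and $e^{-2\beta}-\beta e^{-3\beta}\ge e^{-3\beta}$. Using \eqref{eq:cplx}, we obtain
\begin{equation}\label{eq:Rstar}
R_*^s\le R'^s+\xi s\big\||z|^{s-1}\big\|_\Gamma+C\xi B^{s/4}.
\end{equation}

\medskip\noindent{\bf Step 2: the contour integral.} Let $\mathcal N$ consist of $0$ and the integer parts of the numbers $\inf_{(j-1,j]}Q'$. This set has at most $r$ nonzero elements, and $\sum_{n\in\mathcal N}n^s\le R'^s$. Every point of $\Gamma$ is within distance $C$ of $\pm\mathcal N$. Thus
\[
\big\||z|^{s-1}\big\|_\Gamma^2\lesssim\sum_{n\in\mathcal N}(n+C)^{2s-2}.
\]
The terms with $n<s$ sum to at most $\int_0^{(s\wedge R')+C+1}t^{2s-2}dt\lesssim(R'+C+1)^{2s-2}$. For $n\ge s$, we have $(n+C)^{2s-2}\le e^{2C}n^{2s-2}$. These terms sum to $O(w^2R'^{2s-2})$, where $w=r^{(1/s-1/2)_+}$. This follows from H\"older's inequality if $s<2$, and from $2s-2\ge s$ otherwise. Altogether,
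\[
\big\||z|^{s-1}\big\|_\Gamma\le Cw(R'+C)^{s-1}.
\]

\medskip\noindent{\bf Step 3: conclusion.} By convexity, \eqref{eq:Rstar} now implies $R_*^s\le(R'+C+C\xi w)^s+C\xi B^{s/4}$. For $a\ge b\ge0$ we have $a^{s-1}(a-b)\le a^s-b^s$. Also, $B^{s/4}/R_*^{s-1}\le B^{1/2-s/4}\le w$. It follows that
\[
R_*-R'\lesssim1+\xi w\le1+\xi^4+w^{4/3}.
\]
If $s\ge2$, then $w=1$. If $s<2$, then $2-s\le d_s$, and by convexity $w^{4/3}=(\varrho^{2/3})^{2-s}\le1+(2-s)\varrho^{2/3}\lesssim\Psi_s(r)$. Together with Step 1, this proves part (b). \qed

\subsection{Proofs of the lower bounds}

From here on the noise is Gaussian. Given $n\le q$ and two laws $\nu_0,\nu_1$ on $[0,1]$, consider the priors
\[
\bA=\tau\sum_{j=1}^n\theta_ju_jv_j^T .
\]
Here the $\theta_j$ are i.i.d.\ with law $\nu_b$, $b\in\{0,1\}$, and $(u_j)$, $(v_j)$ are uniform orthonormal families, all independent. Let $\mathrm{TV}$ be the total variation distance between the two resulting laws of $\bY$. The next lemma is a quantitative form of the reduction in \cite{TV}.

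\begin{lem}\label{lem:TV}
With $\gamma=pq/[(p-n+1)(q-n+1)]$,
\[
\mathrm{TV}\le\frac n2\Big[\sum_{l\ge1}\gamma^l\Big(\int t^{2l}d(\nu_1-\nu_0)\Big)^2\Big]^{1/2}.
\]
\end{lem}

\begin{proof}
Change the law of one $\theta_j$ at a time. Condition on the other triples $(\theta_i,u_i,v_i)$ and subtract their contribution from $\bY$. Then $u_j$ and $v_j$ are independent and uniform on unit spheres in dimensions $p'=p-n+1$ and $q'=q-n+1$. Take likelihood ratios with respect to pure noise. Those of two fixed signals have inner product $\exp\tr(\bA^T\bA')$. So the squared $L^2$ distance between the two mixed likelihood ratios is
\[
\sum_{l\ge1}\frac{(pq)^l}{(2l)!}\,\E[U^{2l}]\,\E[V^{2l}]\Big(\int t^{2l}d(\nu_1-\nu_0)\Big)^2,
\]
where $U$ and $V$ are single coordinates on the two spheres. Now use $\E U^{2l}\le(2l-1)!!/p'^l$, the analogous bound for $V$, and $(2l-1)!!^2\le(2l)!$. Total variation is at most half this $L^2$ distance, and there are $n$ steps.
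\end{proof}

Suppose that under prior $b$ the target lies in a set $S_b$ with probability at least $1-\alpha$, and that $\dist(S_0,S_1)\ge\Delta$. Then
\begin{equation}\label{eq:lecam}
\text{minimax risk}\ \ge\ \tfrac12\Delta\,(1-\mathrm{TV}-2\alpha).
\end{equation}
Indeed, with $g=\dist(\widehat T,S_0)\wedge\Delta$, the loss is at least $g$ on $S_0$ and at least $\Delta-g$ on $S_1$.

Take first $n=1$, $\nu_0=\delta_0$ and $\nu_1=\delta_{1/2}$. Then $\mathrm{TV}\le1/3$, so both minimax risks are $\gtrsim\tau$ for every $s$.

In the next two proofs, $n=\lceil r/2\rceil$ and $m=\lceil\log_2(8n)\rceil\ge3$. The laws $\nu_b$ are supported in $[0,1/2]$ and have the same even moments up to order $2m$. Since $\gamma\le4$, Lemma \ref{lem:TV} gives $\mathrm{TV}\le n2^{-m}/3\le1/24$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $\Theta=\Psi_s(r)-1$ exceeds a large constant. Let $k=\lfloor s/2\rfloor\vee1$ and
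\[
H(\lambda)=\prod_{j=1}^m\Big(1-\frac\lambda{j^2}\Big)\prod_{j=2}^k\Big(\lambda-\frac1{j^2}\Big)\prod_{b\in\{2,3,5,6\}}(\lambda-b).
\]
Give each root $\lambda$ of $H$ the signed weight $w_\lambda=1/H'(\lambda)$. By the residue theorem, $\sum w_\lambda\lambda^l=0$ for $0\le l\le m$, and
\[
\Big|\sum w_\lambda\lambda^{s/2}\Big|=\frac{d_s}\pi\int_0^\infty\frac{y^{s/2}}{|H(-y)|}\,dy\gtrsim d_s .
\]
The last step holds because $|H(-y)|\lesssim y^{k-1}\le y^{s/2}$ on $[1,2]$.

The product formula for the sine gives $\prod_{l\ge1,\,l\ne j}|1-j^2/l^2|=1/2$. Omitting factors with $l>j$ only increases this product. It follows that
\[
|H'(j^2)|\gtrsim j^{2k+4}\ \ (1\le j\le m),\qquad|H'(j^{-2})|\gtrsim j^{2-2k}\ \ (2\le j\le k),\qquad|H'(b)|\gtrsim b^{k}.
\]
Also $|H'(1)|\le40$. We have $s<2k+2$, and $2k\le s$ when $k\ge2$. Therefore
\[
\sum|w_\lambda|\lambda^{s/2}\asymp1,\qquad\sum|w_\lambda|\lesssim s^s .
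\]
Let $\nu_0$ and $\nu_1$ be the normalized positive and negative parts of $\sum w_\lambda\delta_{\sqrt\lambda/(2m)}$, which have equal mass. Label them so that the moments $M_b=\int t^sd\nu_b$ satisfy $M_1\ge M_0$. The estimates above give
\[
M_1-M_0\gtrsim d_sM_1,\qquad (nM_1)^{1/s}\gtrsim\frac{n^{1/s}}{sm}\gtrsim\frac{s\Theta}{d_s}.
\]
In particular, $d_s^2nM_1\ge d_s^{2-s}(c\Theta)^s$. This is large, because $d_s^{2-s}\ge1$ for $s\ge2$, and $d_s^{2-s}\ge(2-s)^{2-s}\ge1/2$ for $s<2$.

Under either prior, $\sum_j\theta_j^s$ has variance at most $nM_1$. By Chebyshev's inequality, it lies within $n(M_1-M_0)/4$ of $nM_b$ with probability at least $7/8$. By concavity of $y\mapsto y^{1/s}$, the corresponding ranges of $\|\bA\|_s/\tau$ are separated by at least
\[
\frac{n(M_1-M_0)}{2s}(nM_1)^{1/s-1}\gtrsim\frac{d_s}s(nM_1)^{1/s}\gtrsim\Theta .
\]
We conclude with \eqref{eq:lecam}.
\end{proof}

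\begin{proof}[Proof of the lower bound in Theorem \ref{thm:spectrum}]
We may assume that $n$ is large and that $s\le\log n$, since otherwise $\Phi_s(r)\lesssim1$. Put $a=s/(12m)\le1/12$. Let $\lambda_0,\dots,\lambda_m$ be the extremal points of the Chebyshev polynomial $T_m$, transported to $[a^2,1]$. Lagrange interpolation gives numbers $c_j$ such that $P(0)=\sum_jc_jP(\lambda_j)$ whenever $\deg P\le m$. Their signs alternate, so
\[
\sum_j|c_j|=T_m\Big(\frac{1+a^2}{1-a^2}\Big)\le\Big(\frac{1+a}{1-a}\Big)^m\le e^{s/4}.
\]
Let $\nu_0$ and $\nu_1$ be the normalized positive and negative parts of $\delta_0-\sum_jc_j\delta_{\sqrt{\lambda_j}/2}$.

Under $\nu_1$, every $\theta_j$ is at least $a/2$. On the other hand, $\nu_0(\{0\})\ge e^{-s/4}\ge n^{-1/4}$. So under $\nu_0$, at least $ne^{-s/4}/2$ of the $\theta_j$ vanish, with probability at least $1-4n^{-3/4}$. The vectors $\sigma(\bA)/\tau$ are then separated in $l_s$ by $(a/2)(ne^{-s/4}/2)^{1/s}\gtrsim\Phi_s(r)$, and \eqref{eq:lecam} applies.
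\end{proof}

\subsection{Proof of Theorem \ref{thm:constant}}

\noindent{\bf Lower bound.} Fix $M,\eta>0$ and $0<b<1$. Define $\varrho>1$ by $\sinh(\log\varrho)=\pi/(4M)$. Let $N$ be the smallest even integer above $(1+\eta)\log r/\log\varrho$. By (T4), there are laws $\pi_0,\pi_1$ on $[-1,1]$ with equal moments up to order $N$ and with $\int|y|\,d(\pi_1-\pi_0)=2E_N$. Let $\nu_0,\nu_1$ be their images under $y\mapsto b\tanh(M|y|)$, and take $n=r$.

We have $|\tanh(My)|<1$ on the strip $|\Im y|<\pi/(4M)$. This strip contains the open Bernstein ellipse of parameter $\varrho$. Hence (T4) gives
\[
\Big|\int t^{2l}d(\nu_1-\nu_0)\Big|\le\frac{4b^{2l}\varrho^{-N}}{\varrho-1}.
\]
Since $\gamma\to1$, Lemma \ref{lem:TV} yields $\mathrm{TV}=O(r\varrho^{-N})\to0$.

The function $\tanh(M|y|)-M|y|$ is $C^2$. So, by (T4) again,
\[
\int t\,d(\nu_1-\nu_0)=2bME_N+O(N^{-2})=\frac{2bM\beta_*+o(1)}N .
\]
The standard deviation of $\sum_j\theta_j$ is at most $\sqrt r=o(r/N)$. Therefore \eqref{eq:lecam} gives
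\[
\liminf\frac{\log r}{r\tau}\,\cR_1(p,q,r)\ge\frac{\beta_*\,bM\log\varrho}{1+\eta}.
\]
Letting $M\to\infty$, $b\to1$ and $\eta\to0$ proves the lower bound.

\medskip\noindent{\bf Upper bound.} Let $\widehat P(z)=\E[P_{\bX}(z)\mid\bY]$ and $F=\widehat P/P_x$. Averaging over $\bZ$ gives control up to the unit circle.

\begin{lem}\label{lem:second}
Suppose that $\rank(\bA)\le r$, $\Im z>0$ and $\lambda:=|z|^{-2}+5\sqrt{r/q}\,(\Im z)^{-2}<1$. Then $\E F(z)=1$ and $\E|F(z)|^2\le(1-\lambda)^{-6}$.
\end{lem}

\begin{proof}
Expand $P_{\bX}$ in the entries of $\bE+\ii\bZ$. Every nonconstant monomial has mean zero, so $\E F=1$. Averaging over $\bZ$ turns the monomials into products of Hermite polynomials in $\bE$. These have the same Gram matrix as the monomials in independent standard circular complex Gaussians. Hence $\E|F(z)|^2=\E|\det(\bI-\bG\bH)|^2$, where
\[
\bG=\Big(z-\frac1\tau\begin{pmatrix}0&\bA\\\bA^T&0\end{pmatrix}\Big)^{-1},\qquad\bH=\begin{pmatrix}0&\Xi\\\Xi^T&0\end{pmatrix},
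\]
and $\Xi$ has independent circular Gaussian entries of variance $\tau^{-2}$.

By orthogonal invariance, we may take $\bA$ diagonal. Let $I_1$ index its first $r$ rows and first $r$ columns, $I_2$ the other rows, and $I_3$ the other columns. Outside $I_2\times I_2$ and $I_3\times I_3$, fill the zero entries of $\bH$ symmetrically with independent circular Gaussians. Give them variance $\tau^{-2}$, or $2\tau^{-2}$ on the diagonal. Averaging the determinant over the new entries restores its old value, so by Jensen's inequality the second moment can only increase. The law of $\bH$ is now invariant under orthogonal conjugation on $I_1$. We may therefore assume that $\bG=\mathrm{diag}(g_v)$, with $|g_v|\le1/\Im z$ on $I_1$ and $g_v=1/z$ elsewhere.

Expand the determinant over collections of vertex-disjoint unoriented cycles. Distinct collections give distinct monomials in the entries of $\bH$, and these are orthogonal. A cycle of length $k$ contributes to the second moment the factor $e_k\tau^{-2k}\prod_v|g_v|^2$, where $e_1=e_2=2$ and $e_k=4$ for $k\ge3$.

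Let $\bN_{vw}=|g_vg_w|/\tau^2$ outside $I_2\times I_2$ and $I_3\times I_3$, and $\bN_{vw}=0$ on these two blocks. The factors of all cycles of length $k$ sum to at most $\frac2k\tr\bN^k$. The matrix $\bN$ has rank at most $3$, and bounding its blocks separately gives
\[
\|\bN\|_\infty\le\frac1{|z|^2}+\frac{2\sqrt{2rp}+2r}{\tau^2(\Im z)^2}\le\lambda .
\]
Thus $\E|F(z)|^2\le\exp\big(\sum_k\frac2k\tr\bN^k\big)=\det(\bI-\bN)^{-2}\le(1-\lambda)^{-6}$.
\end{proof}

\noindent{\bf Step 1: confidence sets.} Fix $b>1$ and a small $\theta_0>0$ such that $a:=\cos(\theta_0)/b>1/2$. Let $\mathcal A$ be the arc $\{be^{\ii\theta}:\theta_0\le\theta\le\pi-\theta_0\}$. Let $\mathcal K$ be a compact neighborhood of $\mathcal A$ in the connected open set $\mathcal O=\{|z|>1,\ \Im z>0\}$. Define
\begin{align*}
\cC_1&=\{Q\in\cQ_r:\ \delta(Q)\le r^{1/4}\},\\
\cC_2&=\Big\{Q\in\cC_1:\ \iint_{\mathcal K}\Big|\log|\widehat P(z)|-\int_0^q\log|z^2-Q(v)^2|\,dv\Big|\le\log r\Big\}.
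\end{align*}
By \eqref{eq:xi}, $\P(Q_x\notin\cC_1)\lesssim1/r$.

Since $r/q\to0$, Lemma \ref{lem:second} and the sub-mean value property show that $\sup|F|$ is bounded in probability on each compact subset of $\mathcal O$. The lemma also gives $\P(|F(\ii y)|<1/2)\lesssim y^{-2}$ for large $y$. By (T5), $\iint_{\mathcal K}|\log|F||$ is bounded in probability, uniformly in $\bA$. Hence $\P(Q_x\notin\cC_2)\to0$ uniformly.

Estimate $\|\bA\|_1/\tau$ by the midpoint of the range of $\|Q\|_1$ over the first non-empty set among $\cC_2,\cC_1,\cQ_r,\cQ_q$. As before, $\cE^c$ contributes $O(1)$ to the risk. On $\cE$ the error is at most $2\Lambda r$. If $Q_x\in\cC_1$, it is $O(r/\log r)$ by Proposition \ref{prp:stab}(a). If $Q_x\in\cC_2$, it is at most half the length of the range.

Put $T=(4/\pi)\log r$. It now suffices to prove, for every deterministic sequence of data and of pairs $Q,Q'\in\cC_2$, that
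\begin{equation}\label{eq:diam}
\limsup\frac Tr\big(\|Q\|_1-\|Q'\|_1\big)\le\frac{2\beta_*}a .
\end{equation}
Indeed, this bounds the risk by $(\beta_*/a+o(1))\,r\tau/T$, and $a$ can be taken arbitrarily close to $1$.

\medskip\noindent{\bf Step 2: a spectral gap.} Let $\mu$ and $\mu'$ be the laws of $\varepsilon TQ(V)$ and $\varepsilon TQ'(V)$, where $V$ is uniform on $(0,r]$ and $\varepsilon$ is a uniform sign. The quantity in \eqref{eq:diam} equals $\int|t|\,d(\mu-\mu')$. Pass to a subsequence that realizes the limsup and along which $\mu-\mu'$ converges vaguely. The limit $\nu$ is a signed measure of total variation norm at most $2$.

Let $G(w)=\int(w-t)^{-1}d(\mu-\mu')(t)$. The function
\[
u(z)=\int_0^r\log\frac{|z^2-Q(v)^2|}{|z^2-Q'(v)^2|}\,dv
\]
is harmonic in the upper half-plane, and $\partial_zu=rT\,G(Tz)$. As $\iint_{\mathcal K}|u|\le2\log r$, interior gradient estimates give $|G(Tz)|=O(1/r)$ on a fixed neighborhood of $\mathcal A$.

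The function $z\mapsto G(Tz+\ii)$ is thus $O(1/r)$ on $\mathcal A$. It is also bounded by $2$ on the half-disk $\{|z|<b,\ \Im z>0\}$. By (T5), it is $O(r^{-h(z)})$, where $h$ is the harmonic measure of $\mathcal A$ in this half-disk. Odd reflection and Poisson's formula give $h(z)=(4a/\pi)\Im z+O(|z|^2)$ near $0$. Taking $z=w/T$ and passing to the limit, we find
\[
\Big|\int\frac{d\nu(t)}{w+\ii-t}\Big|=O\big(e^{-a\Im w}\big)\qquad\text{uniformly for }\Im w>0 .
\]
The integral equals $-\ii\int_0^\infty e^{\ii wy}e^{-y}\hat\nu(y)\,dy$, where $\hat\nu(y)=\int e^{-\ii yt}d\nu(t)$. By (T3) and symmetry, $\hat\nu$ vanishes on $[-a,a]$. Hence $\nu$ annihilates every entire function that is bounded on $\R$ and has exponential type less than $a$.

\medskip\noindent{\bf Step 3: conclusion.} Apply \eqref{eq:W1} with $s=1$ and $n=r$, and rescale by $T$. The kernel becomes a fixed density $K_0$, of exponential type $\pi/(1024\Lambda)<1/2$, and $W_1(K_0*\mu,K_0*\mu')\lesssim Tr^{-1/8}\to0$.

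Let $g_0=K_0*|\cdot|$, which is entire of type less than $1/2$. Then $\int g_0\,d(\mu-\mu')\to0$. Moreover, $|t|-g_0(t)$ is continuous and vanishes at infinity. Therefore
\[
\int|t|\,d(\mu-\mu')\to\int(|t|-g_0)\,d\nu .
\]
For $1/2<a'<a$, (T4) provides an entire function $g$ of type at most $a'$ with $\sup_\R||t|-g(t)|\le\beta_*/a'$. The difference $g-g_0$ is bounded on $\R$, so $\nu$ annihilates it. Consequently
\[
\int(|t|-g_0)\,d\nu=\int(|t|-g)\,d\nu\le\frac{2\beta_*}{a'} .
\]
Letting $a'\to a$ proves \eqref{eq:diam}. \qed

\appendix
\section{Technical results}

\noindent{\bf (T1)} \cite[Ch.~2 and 4]{Ver}. Let $\zeta_1,\dots,\zeta_p$ be independent, real and centered, and let $S^*=\max_l|\sum_{m\le l}\zeta_m|$. If their sub-Gaussian norms are at most $a_m$, then $\P(S^*>t)\le2\exp(-ct^2/\sum a_m^2)$. If their sub-exponential norms are at most $a$, then $\P(S^*>t)\le2\exp(-c\min(t^2/(pa^2),t/a))$. These maximal forms follow from the usual proofs, with Doob's inequality in place of Markov's. Also, the unit sphere of $\R^q$ has a subset of size at most $9^q$ such that $\|\bB\|_\infty\le2\max v^T\bB w$, over $v,w$ in this subset, for every real $q\times q$ matrix $\bB$.

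\medskip\noindent{\bf (T2)} \cite[Ch.~2 and 6]{Ver}, \cite[Ch.~2]{BS}. If $\zeta$ has independent centered coordinates with bounded sub-Gaussian norms, then for each fixed $m$, $\|a^T\zeta\|_{L^m}\lesssim|a|$ and $\|\zeta^T\bB\zeta-\E\zeta^T\bB\zeta\|_{L^m}\lesssim\|\bB\|_2$. For martingale differences, Burkholder's inequality gives $\|\sum\Delta_l\|_{L^4}^2\lesssim\sum\|\Delta_l\|_{L^4}^2$.

\medskip\noindent{\bf (T3)} \cite[Ch.~6]{Boas}. If $K$ is entire of exponential type $T$ and integrable on $\R$, then $\int|K(t+\ii y)|dt\le e^{T|y|}\int|K(t)|dt$ (Plancherel--P\'olya). If $\phi$ is continuous, bounded and integrable on $[0,\infty)$, and $\int_0^\infty e^{\ii wy}\phi(y)dy=O(e^{-a\Im w})$ on the upper half-plane, then $\phi=0$ on $[0,a]$ (Paley--Wiener).

\medskip\noindent{\bf (T4)} \cite{Tim}, \cite[Lemma 1]{CL}. On $[-1,1]$, the error of best approximation of $f$ by polynomials of degree at most $N$ is $O(N^{-2})$ if $f$ is $C^2$ (Jackson). It is at most $2\varrho^{-N}/(\varrho-1)$ if $f$ is holomorphic and bounded by $1$ in the open ellipse with foci $\pm1$ and semi-minor axis $\sinh(\log\varrho)$ (Bernstein). For each $a>0$, some entire function of exponential type at most $a$ approximates $|t|$ on $\R$ within $\beta_*/a$ (Bernstein). For even $N$, there are two laws on $[-1,1]$ with equal moments up to order $N$ whose first absolute moments differ by $2E_N$.

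\medskip\noindent{\bf (T5)} \cite[Ch.~4]{Ran}, \cite[Theorem 4.1.9]{Hor}. Let $f$ be holomorphic in a half-disk and continuous on its closure, with $|f|\le M$ everywhere and $|f|\le m\le M$ on a boundary arc of harmonic measure $h$. Then $|f|\le m^hM^{1-h}$. Next, on a connected open set, consider all holomorphic $F$ with $|F|\le M$ and $|F(z_0)|\ge1/2$. The integrals of $|\log|F||$ over a given compact subset are uniformly bounded.

\end{document}
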